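\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\uc}{uc}
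\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The asymptotic Ulrich complexity of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for fixed $k$ and $n\to\infty$, the smallest rank of an Ulrich bundle on the Grassmannian $\Gr(k,n)$ of $k$-planes in $\PP^n$ is asymptotic to $(n-k)^{k(k+1)/2}$. The bundles are not assumed to be homogeneous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A vector bundle on a smooth projective variety is Ulrich if its direct image under a finite linear projection onto a projective space is trivial. The notion comes from Ulrich's work on maximal Cohen--Macaulay modules with many generators \cite{Ul}. It entered projective geometry through the formulas for Chow forms of Eisenbud, Schreyer and Weyman \cite{ESW}, who raised the following questions.

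\begin{problem}\label{problem}
(a) Does every projective variety $X$ carry an Ulrich sheaf?

(b) When it does, what is the least rank of such a sheaf?
\end{problem}

Anghel has recently shown that (a) fails in general \cite{An}. The number in (b) is called the \emph{Ulrich complexity} $\uc(X)$ (see \cite{BES}), and few families are known in which it is unbounded and its growth has been determined. For quadrics see \cite{BEH}, and for intersections of two quadrics see \cite{JLM}. For hypersurfaces, Lopez, Raychaudhury and Takahashi obtain lower bounds from the vanishing of the Chern classes beyond the rank \cite{LRT}. Dhillon, Ramanathan and Visscher obtain lower bounds from divisibility conditions in $K$-theory \cite{DRV}.

Costa and Mir\'o-Roig took up Problem \ref{problem} for the Pl\"ucker embedding of $\Gr(k,n)$ in \cite{CM}. They classified the irreducible homogeneous Ulrich bundles. This settles (a), and for $n\geq 2k+1$ the smallest rank in their list is $(n-k)^{k(k+1)/2}$. The same question for irreducible bundles on other homogeneous varieties was studied in \cite{CCHMW}, \cite{Fo} and \cite{LP}. These papers rest on the Borel--Bott--Weil theorem and give no lower bound for an arbitrary Ulrich bundle. The numerical methods above do not fill this gap. For $k\geq2$ the expected rank is much larger than the dimension, so the vanishing of Chern classes is an empty condition. Moreover, for $n$ even, $\Gr(1,n)$ has Ulrich bundles of the coprime ranks $n-1$ and $2^{(n-1)(n-2)/2}$, so there need not be any divisibility condition.

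\vspace{3mm}

Our aim is to solve Problem \ref{problem} (b) asymptotically for all Grassmannians of planes of a fixed dimension. We prove (Theorem \ref{main}) that, in characteristic zero, for every $k\geq1$ there is a constant $C$ such that
\[
\Big(1-C\,\frac{\log (n-k)}{(n-k)^{1/3}}\Big)(n-k)^{\binom{k+1}{2}}\ \leq\ \uc(\Gr(k,n))\ \leq\ (n-k)^{\binom{k+1}{2}}
\]
for all $n\geq k+2$. Thus the smallest bundle of \cite{CM} has asymptotically minimal rank among \emph{all} Ulrich bundles. We do not prove that its rank is exactly minimal.

The idea is that an Ulrich bundle $\cE$ of small rank nearly contains that homogeneous bundle. We define a density of global sections which is almost multiplicative under tensor products. Since $\cO\subset\cE\otimes\cE^\vee$, either $\cE$ or its dual has large density. This produces, on a small sub-Grassmannian, a nonzero map $\Sigma^\lambda\cQ\to\cE$ between bundles of nearly equal slopes. The Ulrich condition determines $\lambda$ up to a small error, and a quantitative form of the stability of $\Sigma^\lambda\cQ$ shows that the kernel is small. To control the slopes we prove a theorem of Grauert--M\"ulich type in which the loss is only logarithmic in the rank.

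The philosophy is that of the Babylonian tower theorem \cite{BV}, although here the rank may far exceed the dimension. The restriction theorem refines the standard argument with the incidence variety (see \cite{Fl} and \cite[\S3.1]{HL}). The probability measures behind the density are the Meixner ensembles of \cite{Jo}, and the monomial bases in Proposition \ref{strong} are of the kind studied in \cite{FFL}.

\vspace{3mm}

Section 2 contains the notation and the facts on Grassmannians and Ulrich bundles that we need. Section 3 contains the two estimates for slopes (Theorem \ref{GM} and Proposition \ref{strong}), which do not involve Ulrich bundles. The main theorem is proved in Section 4.

\section{Preliminaries}

The ground field $K$ is algebraically closed of characteristic zero. We write $G_j(W)$ for the Grassmannian of $j$-dimensional subspaces of a vector space $W$, and
\[
0\to\cQ^\vee\to W\otimes\cO\to\cS\to0
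\]
for its universal sequence, so that $\rk\cQ=j$ and $\det\cQ=\det\cS=\cO(1)$. We define the degree of a coherent sheaf by $\det\cF=\cO(\deg\cF)$ and its slope by $\mu(\cF)=\deg\cF/\rk\cF$. For $\cF$ torsion free, $\mu_{\max}(\cF)$ is the largest slope of a nonzero subsheaf. We use freely that $\mu_{\max}$ is upper semicontinuous in families, that relative Harder--Narasimhan filtrations exist, and that duals and tensor products (modulo torsion) of semistable sheaves are semistable \cite[\S2.3 and Theorem 3.1.4]{HL}.

Throughout the paper $a=k+1\geq2$, $b=n-k\geq 2$, and
\begin{gather*}
N=a+b,\qquad D=\binom a2,\qquad R=(a-1)(b-1),\qquad \sigma=R/2,\\
\beta=(b-1)\cdot(a-1,a-2,\dots,1,0)\in\ZZ^a .
\end{gather*}
The variety $X=\Gr(k,n)=G_a(K^N)$ has dimension $ab$ and canonical bundle $\cO(-N)$. A \emph{sub-Grassmannian of size $m$} is a subvariety $G_a(W)\subseteq X$ with $\dim W=m>a$.

\vspace{3mm}

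A weight $\gamma\in\ZZ^a$ is \emph{dominant} if $\gamma_1\geq\dots\geq\gamma_a$, and it is a \emph{partition} if moreover $\gamma_a\geq0$. We put $|\gamma|=\sum\gamma_i$, $\gamma+t=(\gamma_1+t,\dots,\gamma_a+t)$ and $\gamma^*=(-\gamma_a,\dots,-\gamma_1)$. Note that $|\beta|=a\sigma$. For $\gamma$ dominant, $V_\gamma$ is the irreducible $\GL_a$-module of highest weight $\gamma$, with dimension $v(\gamma)$ and character $s_\gamma(x_1,\dots,x_a)$. The associated bundle $\Sigma^\gamma\cQ$ is semistable of slope $|\gamma|/a$, and its dual is $\Sigma^{\gamma^*}\cQ$.

Let $c^\gamma_{\nu\kappa}$ be the multiplicity of $V_\gamma$ in $V_\nu\otimes V_\kappa$. Then
\begin{equation}\label{LR}
\Sigma^\gamma\cQ\otimes\Sigma^\kappa\cQ^\vee=\bigoplus_\nu(\Sigma^\nu\cQ)^{\oplus c^\gamma_{\nu\kappa}},
\qquad
c^\gamma_{\nu\kappa}\neq0\ \Longrightarrow\ \kappa_a\leq\gamma_i-\nu_i\leq\kappa_1 .
\end{equation}
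For $m\geq a$, let $d_m(\kappa)=\dim\Sigma^\kappa K^m$ if $\kappa$ is a partition, and $d_m(\kappa)=0$ otherwise. The Cauchy formula $S^p(K^a\otimes K^m)=\bigoplus_{|\kappa|=p}V_\kappa\otimes\Sigma^\kappa K^m$ gives
\begin{equation}\label{cauchy}
\sum_\kappa d_m(\kappa)s_\kappa=\prod_{i=1}^a(1-x_i)^{-m}.
\end{equation}
We need only the following case of the Borel--Bott--Weil theorem.

\begin{theorem}\label{bott}
On a sub-Grassmannian of size $m$ we have $\h^0(\Sigma^\kappa\cQ)=d_m(\kappa)$. If $\kappa_a\geq-(m-a)$, then $\Sigma^\kappa\cQ$ has no higher cohomology.
\end{theorem}

\begin{definition}
A nonzero vector bundle $\cE$ on $X$ is \emph{Ulrich} if $\Hl^i(\cE(-t))=0$ for all $i$ and all $1\leq t\leq ab$. We put $\cE'=\cE^\vee(R)$.
\end{definition}

Since $X$ is smooth, every Ulrich sheaf on $X$ is a vector bundle.

\begin{proposition}\label{basic}
Let $\cE$ be an Ulrich bundle of rank $r$ on $X$.
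\begin{enumerate}
\item[(i)] $\cE$ is $0$-regular, hence globally generated. The module $\Hl^0_*(\cE)$ has a linear resolution over the coordinate ring of the Pl\"ucker space, and $\h^0(\cE(t))=r\deg(X)\binom{t+ab}{ab}$ for $t\geq0$.
\item[(ii)] $\cE'$ is Ulrich.
\item[(iii)] $\Sigma^\beta\cQ$ is an Ulrich bundle of rank $b^D$. Hence $\h^0(\cE(t))=rb^{-D}d_N(\beta+t)$ for $t\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) see \cite[Proposition 2.1 and Corollary 2.2]{ESW}. Part (ii) is Serre duality. Part (iii) follows from \cite[Theorem 3.6]{CM} and Weyl's dimension formula.
\end{proof}

\begin{lemma}\label{vanishing}
Let $\cE$ be an Ulrich bundle of rank $r$ on $X$.
\begin{enumerate}
\item[(i)] For every sub-Grassmannian $Y$, the sheaf $\cE|_Y$ embeds in $\cO_Y(R)^{\oplus r}$.
\item[(ii)] If $\gamma_a\geq ab$, then $\cE\otimes\Sigma^\gamma\cQ$ and $\cE\otimes\cE'\otimes\Sigma^\gamma\cQ$ have no higher cohomology on $X$.
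\end{enumerate}
\end{lemma}

\begin{proof}
For (i), dualize the map given by $r$ general sections of $\cE'|_Y$.

The Pl\"ucker ring is Koszul \cite{Ke}. The regularity of a module over a Koszul algebra is at most its regularity over the polynomial ring \cite[Theorem 1]{AE}. So $\cE$ has a (possibly infinite) resolution on $X$ whose $j$-th term is a sum of copies of $\cO_X(-j)$. The same holds for $\cE'$, and therefore for $\cE\otimes\cE'$. It remains to note that $\Hl^{i+j}(\Sigma^{\gamma-j}\cQ)=0$ for $i>0$ and $j\geq0$. This follows from Theorem \ref{bott} if $j\leq ab$, and from $\dim X=ab$ otherwise.
\end{proof}

\begin{lemma}\label{schubert}
Let $\cE$ be an Ulrich bundle on $X$, let $1\leq j\leq a$, and let $U\subset K^N$ be a subspace of dimension $a-j$. On $Z=G_j(K^N/U)\subseteq X$ we have
\[
\mu_{\max}(\cE|_Z)\leq(\beta_1+\dots+\beta_j)/j .
\]
In particular $\cE$ and $\cE'$ have slope $\sigma$.
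\end{lemma}

\begin{proof}
We first show that $\cE'|_Z$ is $0$-regular. Let $\Omega$ be a downward closed subset of the poset of Pl\"ucker coordinates, and let $X_\Omega\subseteq X$ be defined by the vanishing of the coordinates outside $\Omega$. By the straightening law, the standard monomials supported on $\Omega$ form a basis of its coordinate ring \cite[Sections 4 and 5]{BrV}. Also, if $w$ is maximal in $\Omega$, then $p_wp_{w'}=0$ on $X_\Omega$ unless $w'\leq w$. So multiplication by $p_w$ gives an exact sequence
\[
0\to\cO_{X_{\leq w}}(-1)\to\cO_{X_\Omega}\to\cO_{X_{\Omega\setminus\{w\}}}\to0 ,
\]
and hence an exact sequence
\[
\Hl^i(X_\Omega,\cE'(-i))\to\Hl^i(X_{\Omega\setminus\{w\}},\cE'(-i))\to\Hl^{i+1}(X_{\leq w},\cE'(-i-1)).
\]
Use descending induction on $i$ and, for fixed $i$, descending induction on $|\Omega|$ starting from $X$. We get $\Hl^i(X_\Omega,\cE'(-i))=0$ for all $i\geq1$ and all $\Omega$. In a suitable basis $Z$ is one of the $X_\Omega$.

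Let $\cG$ be a nonzero torsion free quotient of $\cE'|_Z$ and let $\Gamma$ be a general curve section of $Z$. Its genus satisfies $2g-2=(jb-1-j-b)\deg Z$. Since $\cE'|_\Gamma$ is $0$-regular, $\Hl^1(\cG|_\Gamma(-1))=0$. By Riemann--Roch,
\[
\mu(\cG)\geq1+\frac{g-1}{\deg Z}=\frac{(j-1)(b-1)}2 .
\]
Dually, $\mu_{\max}(\cE|_Z)\leq R-(j-1)(b-1)/2=(\beta_1+\dots+\beta_j)/j$. For the last assertion take $j=a$ and use $\mu(\cE)+\mu(\cE')=2\sigma$.
\end{proof}

\section{Slopes of sheaves on Grassmannians}

Both results of this section rest on the following lemma, proved by the usual degeneration to a Borel fixed point. Let $B_c\subset\GL_c$ be the group of upper triangular matrices. If $M$ is a $B_c$-module, $M_\nu$ denotes its weight space of weight $\nu\in\ZZ^c$.

\begin{lemma}\label{borel}
Let $\cT$ be one of the bundles $\cQ$, $\cS$ on a Grassmannian $Y$, let $c=\rk\cT$, and let $\lambda\in\ZZ^c$ be dominant. For every quotient sheaf $\cG$ of $\Sigma^\lambda\cT$ there is a quotient $B_c$-module $M$ of $\Sigma^\lambda K^c$ with
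\[
\dim M=\rk\cG\qquad\text{and}\qquad\deg\cG\geq\sum_\nu\nu_c\dim M_\nu .
\]
\end{lemma}

\begin{proof}
View $Y$ as the Grassmannian of $c$-dimensional quotients of $\Hl^0(\cT)$. Fix a basis $v_1,v_2,\dots$ of $\Hl^0(\cT)$ and let $B$ be the corresponding upper triangular group. The closure of the $B$-orbit of $\cG$ in the Quot scheme contains a fixed point. Dividing it by its torsion, we get a $B$-equivariant torsion free quotient $\cG_1$ with $\rk\cG_1=\rk\cG$ and $\deg\cG_1\leq\deg\cG$.

Let $Y^\circ$ be the open set on which $v_1,\dots,v_c$ is a frame of $\cT$. The subgroup of $B$ fixing $v_1,\dots,v_c$ is transitive on $Y^\circ$. So, in this frame, $\cG_1|_{Y^\circ}$ is given by a constant quotient $M$ of $\Sigma^\lambda K^c$. As $B_c\subset B$, this quotient is a $B_c$-module.

Outside a subset of codimension at least two, $v_1,\dots,v_{c-1}$ are independent. There they define a full flag in $\cT$ with successive quotients $\cO,\dots,\cO,\cO(1)$. The flag and $M$ define a quotient bundle of $\Sigma^\lambda\cT$ with determinant $\cO(\sum\nu_c\dim M_\nu)$. It coincides with $\cG_1$, because both quotients are torsion free and they agree on $Y^\circ$.
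\end{proof}

\begin{theorem}\label{GM}
Let $\cF$ be a vector bundle of rank $r$ on $Y=G_j(W)$, where $j\geq1$, $\dim W=j+c+1$ and $c\geq4\log_2r+4$. If $H\subset W$ is a general hyperplane and $Y_H=G_j(H)$, then
\[
\mu_{\max}(\cF|_{Y_H})\leq\mu_{\max}(\cF)+\frac{4\log_2r}{c}.
\]
\end{theorem}

\begin{proof}
On $Y_H$ the universal bundle $\cS$ has rank $c$. We claim that, for every $i\geq0$,
\begin{equation}\label{claim}
\mu(\cG)\geq-\frac{4\log_2r}{c}\quad\text{for every quotient $\cG$ of $S^i\cS^\vee$ with $0<\rk\cG\leq r^2$.}
\end{equation}
Take $M$ as in Lemma \ref{borel}. Then $M^\vee\subset S^iK^c$ is spanned by at most $r^2$ monomials in $x_1,\dots,x_c$. This set of monomials is closed under replacing a factor by a variable of smaller index. Moreover $-\mu(\cG)$ is at most the average exponent of $x_c$ in these monomials.

Put $h=\lfloor c/2\rfloor$, so that $h-1>2\log_2r$. Suppose that one of the monomials has degree $p$ in $x_{h+1},\dots,x_c$. This part can be replaced by any monomial of degree $p$ in $x_1,\dots,x_h$. Therefore
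\[
r^2\geq\binom{h-1+p}{p}\geq2^{\min(p,h-1)},
\]
and $p\leq2\log_2r$. The average exponents of $x_1,\dots,x_c$ are non-increasing, because the $B_c$-stable line $\det M^\vee$ has dominant weight. So the last one is at most $2\log_2r/(c-h)$, and \eqref{claim} follows.

Now let $\Phi=\{(U,H):U\subset H\}$ be the incidence variety, with its projection $\pi:\Phi\to Y$. This is a projective bundle, and $T_{\Phi/Y}|_{Y_H}\cong\cS^\vee$. Choose a coherent subsheaf $\cF_0\subset\pi^*\cF$ whose restriction to the general $Y_H$ is the maximal destabilizing subsheaf. Sections of $\pi^*\cF$ can be differentiated along the fibres of $\pi$. Let $\cF_i$ be generated by the derivatives of order at most $i$ of local sections of $\cF_0$, and put $\cF_{-1}=0$. The symbol map is an $\cO_\Phi$-linear surjection
\begin{equation}\label{symbol}
S^iT_{\Phi/Y}\otimes\cF_0\longrightarrow\cF_i/\cF_{i-1}.
\end{equation}
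The increasing chain $(\cF_i)$ stabilizes at a sheaf $\cF_\infty$. The generic fibre of $\cF_\infty$ is stable under all derivations of $K(\Phi)/K(Y)$. These derivations therefore kill the entries of its reduced echelon basis, so it is defined over $K(Y)$. Hence $\cF_\infty$ is a subsheaf of full rank of the pull-back of a saturated subsheaf of $\cF$.

Restrict everything to a general $Y_H$, where all these inclusions remain inclusions. We get $\mu(\cF_\infty|_{Y_H})\leq\mu_{\max}(\cF)$. Torsion sheaves have non-negative degree, so some $(\cF_i/\cF_{i-1})|_{Y_H}$ has positive rank and slope at most $\mu_{\max}(\cF)$. It then has a nonzero semistable torsion free quotient $\cA$ with $\mu(\cA)\leq\mu_{\max}(\cF)$. By \eqref{symbol} there is a nonzero map
\[
S^i\cS^\vee\longrightarrow\mathcal{H}om(\cF_0|_{Y_H},\cA).
\]
The target is semistable, of rank at most $r^2$ and of slope $\mu(\cA)-\mu_{\max}(\cF|_{Y_H})$. Applying \eqref{claim} to the image, we obtain the theorem.
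\end{proof}

The second result says that $\Sigma^\lambda\cQ$ is stable by a wide margin when the entries of $\lambda$ are far apart. The case $a=2$ shows what to expect.

\begin{example}
Let $a=2$. The quotient $B_2$-module of $S^pK^2$ of dimension $\rho$ has weights $(0,p),(1,p-1),\dots,(\rho-1,p-\rho+1)$. By Lemma \ref{borel}, a quotient of $S^p\cQ$ of rank $\rho>0$ has slope at least $\mu(S^p\cQ)+(p+1-\rho)/2$. So a quotient of slope $\mu(S^p\cQ)+o(p)$ has rank $p-o(p)$.
\end{example}

\begin{proposition}\label{strong}
There is a constant $\eta>0$, depending only on $a$, with the following property. Let $\lambda\in\ZZ^a$ satisfy $b/2\leq\lambda_j-\lambda_{j+1}\leq2b$ for $1\leq j<a$. If $\cG$ is a quotient sheaf of $\Sigma^\lambda\cQ$ of rank $\rho$ on a sub-Grassmannian, then
\[
\deg\cG-\rho\,\frac{|\lambda|}{a}\ \geq\ \eta\,b\,\min\big(\rho,\,v(\lambda)-\rho\big).
\]
\end{proposition}

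\begin{proof}
Take $M$ as in Lemma \ref{borel}. Let $w_j$ be the transposition $(j,j+1)$ and let $w_0$ be the longest permutation. Put
\begin{equation}\label{tau}
\begin{split}
\tau_j(M)&=\sum_\nu(\nu_{j+1}-\nu_j)\dim M_\nu\\
&=\sum_{\nu:\ \nu_{j+1}>\nu_j}(\nu_{j+1}-\nu_j)\big(\dim M_\nu-\dim M_{w_j\nu}\big).
\end{split}
\end{equation}
Every term of the last sum is non-negative, since a power of the $j$-th simple root vector maps $(V_\lambda)_\nu$ onto $(V_\lambda)_{w_j\nu}$. Let $\tau(M)=\sum_j\tau_j(M)$. From $\nu_a-|\nu|/a=\sum_j\frac ja(\nu_{j+1}-\nu_j)$ we get $\deg\cG-\rho|\lambda|/a\geq\tau(M)/a$.

The dual of the kernel of $V_\lambda\to M$ is a quotient $B_a$-module of $V_{\lambda^*}$. It has dimension $v(\lambda)-\rho$ and the same numbers $\tau_j$. So we may assume $0<\rho\leq v(\lambda)/2$, and we must bound $\tau(M)$ below by a constant times $b\rho$.

Let $\xi_1,\dots,\xi_D$ be the positive root vectors, and write $\xi^s=\xi_1^{s_1}\cdots\xi_D^{s_D}$ for $s\in\NN^D$. Order $\NN^D$ by total degree and then lexicographically. The module $M$ is generated by a lowest weight vector $y$. Let $\Delta(M)$ be the set of $s$ such that $\xi^sy$ is not in the span of the $\xi^{s'}y$ with $s'<s$. The vectors $\xi^sy$ with $s\in\Delta(M)$ form a basis of $M$. Since $\xi^{s'}\xi^s=\xi^{s+s'}$ modulo terms of lower degree, $\Delta(M)$ is closed under decreasing coordinates. We define $\Delta(V_{\lambda^*})$ in the same way, using a lowest weight vector $y^*$ of $V_{\lambda^*}$.

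The \emph{height} of a weight is the number of simple roots that must be added to the lowest weight to reach it. Let $h$ be the largest height. It is the same for $V_\lambda$ and $V_{\lambda^*}$, and $h/b$ is bounded in terms of $a$. Both sets $\Delta$ lie in $[0,h]^D$, and $v(\lambda)\geq(b/2)^D$ by Weyl's formula. So there is a positive integer $\ell$, depending only on $a$, with
\[
2h/\ell\leq b/4\qquad\text{and}\qquad D\,(h/\ell)\,(h+1)^{D-1}<v(\lambda)/2 .
\]
Call a weight \emph{low} if its height is at most $h/\ell$. A low weight $\nu$ satisfies $\nu_{j+1}-\nu_j\geq b/4$ for all $j$. The map $s\mapsto(\lfloor s_i/\ell\rfloor)_i$ sends $\Delta(M)$ to elements of $\Delta(M)$ of low weight, and its fibres have at most $\ell^D$ elements. Thus
\begin{equation}\label{low}
\sum_{\nu\text{ low}}\dim M_\nu\geq\ell^{-D}\rho .
\end{equation}

We claim that $M_{w_0\nu}=0$ for every low $\nu$. Otherwise the submodule $M^\vee\subset V_{\lambda^*}$ contains a vector $z\neq0$ of weight $-w_0\nu$, which is a low weight of $V_{\lambda^*}$. Let $\xi^sy^*$ be the largest basis vector occurring in $z$. Then $s_i\leq h/\ell$ for all $i$. The vectors $\xi^{s'}z$ with $s+s'\in\Delta(V_{\lambda^*})$ have the distinct leading terms $\xi^{s+s'}y^*$, so they are independent. Hence
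\[
\rho\geq\big|\Delta(V_{\lambda^*})\cap(s+\NN^D)\big|\geq v(\lambda)-D\,(h/\ell)\,(h+1)^{D-1}>v(\lambda)/2,
\]
which is a contradiction.

Let $\nu$ be low. A reduced word for $w_0$ gives a path from $\nu$ to $w_0\nu$. Each step of the path exchanges two adjacent entries of which the second exceeds the first by at least $b/4$. By the claim, the corresponding terms of \eqref{tau} add up to at least $(b/4)\dim M_\nu$. Different low weights lie in different orbits of the symmetric group, so they use different terms. By \eqref{low}, $\tau(M)\geq b\rho/(4\ell^D)$.
\end{proof}

\section{The smallest rank of an Ulrich bundle on $\Gr(k,n)$}

In this section $a$ is fixed and $b$ is large in terms of $a$. The letter $C$ denotes a positive constant which may change from line to line. All such constants, and those implied by $O(\cdot)$, depend only on $a$. We fix an Ulrich bundle $\cE$ on $X$ of rank
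\[
r\leq b^D,
\]
and we put
\[
\theta=\frac{b^{1/3}}{\log b},\qquad u=\frac{\theta}{1+\theta},\qquad\delta=\frac b\theta=b^{2/3}\log b,\qquad m_0=a+\lceil\log^2b\rceil .
\]
Note that $1/2\leq u\leq e^{-1/(2\theta)}$. We begin with a necessary condition for a Schur bundle to map to $\cE$ on a small sub-Grassmannian.

\begin{lemma}\label{dominance}
Let $Y_0=G_a(W_0)$ be a general sub-Grassmannian of size $m_0$. Then $\mu_{\max}(\cE|_{Y_0})\leq\sigma+C\log^2b$. Moreover, if $\Hom_{Y_0}(\Sigma^\lambda\cQ,\cE|_{Y_0})\neq0$, then
\[
\lambda_1+\dots+\lambda_j\leq\beta_1+\dots+\beta_j+C\log^2b\qquad\text{for }1\leq j\leq a.
\]
\end{lemma}

\begin{proof}
Start from Lemma \ref{schubert} and apply Theorem \ref{GM} for $c=b-1,b-2,\dots,m_0-a$. The total loss is at most $4\log_2r\cdot\log b=O(\log^2b)$. By semicontinuity, for general $W_0$ and a general subspace $U\subset W_0$ of dimension $a-j$,
\[
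\mu_{\max}(\cE|_{Z_U})\leq(\beta_1+\dots+\beta_j)/j+C\log^2b,\qquad\text{where }Z_U=G_j(W_0/U).
\]
The case $j=a$ is the first assertion.

The universal bundle $\cQ_j$ of $Z_U$ is a subbundle of $\cQ|_{Z_U}$ with trivial quotient $U^\vee\otimes\cO$. So $\Sigma^\lambda\cQ|_{Z_U}$ has the subbundle
\[
\cA_U=\Sigma^{(\lambda_1,\dots,\lambda_j)}\cQ_j\otimes\Sigma^{(\lambda_{j+1},\dots,\lambda_a)}U^\vee,
\]
which is semistable of slope $(\lambda_1+\dots+\lambda_j)/j$. Fix $y\in Y_0$ and let $U$ vary subject to $y\in Z_U$. The fibres of the $\cA_U$ at $y$ span the fibre of $\Sigma^\lambda\cQ$, because $V_\lambda$ is irreducible. Hence a nonzero map $\Sigma^\lambda\cQ\to\cE|_{Y_0}$ is nonzero on $\cA_U$ for general $U$. The second assertion follows by comparing slopes.
\end{proof}

To produce such maps we count sections with suitable weights.

\begin{definition}
Let $\cF$ be a vector bundle on $X$ and $Y$ a sub-Grassmannian of size $m$. For $\gamma\in\ZZ^a$ dominant, put
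\[
\omega_Y(\cF,\gamma)=(1-u)^{am}\,u^{|\gamma|+a\mu(\cF)}\,v(\gamma)\,\h^0(Y,\cF\otimes\Sigma^\gamma\cQ).
\]
The \emph{density} of $\cF$ on $Y$ is $\den_Y(\cF)=\sum_\gamma\omega_Y(\cF,\gamma)$.
\end{definition}

The density is unchanged when $\cF$ is twisted by a line bundle. By \eqref{cauchy},
\[
P_m(\kappa)=(1-u)^{am}u^{|\kappa|}v(\kappa)d_m(\kappa)
\]
is a probability measure on partitions, so $\den_Y(\cO)=1$. To estimate $P_m$ we use
\[
I(y)=y\log\frac y\theta-(1+y)\log\frac{1+y}{1+\theta},\qquad J_m(\kappa)=\sum_{i=1}^am\,I(\kappa_i/m).
\]
We have $I(\theta)=I'(\theta)=0$ and $I''(y)=1/(y(1+y))$. In particular $I\geq0$.

\begin{lemma}\label{meixner}
Let $a\leq m\leq N$, let $\kappa$ be a partition and let $s\geq0$.
\begin{enumerate}
\item[(i)] $|\log P_m(\kappa)+J_m(\kappa)|\leq C\log(b+|\kappa|)$.
\item[(ii)] If $J_m(\kappa)\leq s<m/12$, then $|\kappa_i-m\theta|\leq\theta\sqrt{12ms}$ for all $i$.
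\item[(iii)] $P_m\{J_m\geq s\}\leq b^Ce^{-s/2}$.
\item[(iv)] $P_N\{\kappa_a\leq5ab\}\leq C^b\theta^{-b/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Weyl's formula gives
\[
d_m(\kappa)=v(\kappa)\prod_{i=1}^a\binom{\kappa_i+m-i}{m-a}\Big/\binom{m-i}{m-a}.
\]
So $v(\kappa)d_m(\kappa)$ and $\prod_i\binom{\kappa_i+m}{m}$ agree up to a factor of at most $(b+|\kappa|)^C$. Now (i) follows from the usual entropy bounds for binomial coefficients:
\[
\frac{e^{-mI(x/m)}}{x+m+1}\leq\binom{x+m}{m}u^x(1-u)^m\leq e^{-mI(x/m)} .
\]
On $(0,2\theta]$ we have $I''\geq1/(6\theta^2)$. By convexity, $I(y)\geq\frac1{12}\min(x^2,x)$ for all $y\geq0$, where $x=|y-\theta|/\theta$. This gives (ii). It also gives $J_m(\kappa)\geq\kappa_1/(24\theta)$ when $\kappa_1\geq2m\theta$. Hence $\sum_\kappa(b+|\kappa|)^Ce^{-J_m(\kappa)/2}$ is bounded by a power of $b$, and (iii) follows from (i). Finally $I(y)\geq\log\theta-C$ for $0\leq y\leq5a$, so (iv) follows from (iii).
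\end{proof}

\begin{lemma}\label{restriction}
Let $Y_1\subset Y_2$ be sub-Grassmannians whose sizes differ by $l\geq a$. Then
\[
\omega_{Y_2}(\cF,\gamma)\leq\sum_{\nu,\kappa}\omega_{Y_1}(\cF,\nu)\,P_l(\kappa)\,\frac{c^\gamma_{\nu\kappa}\,v(\gamma)}{v(\nu)v(\kappa)} .
\]
For fixed $\nu$ and $\kappa$ the last factor sums to $1$ over $\gamma$. In particular $\den_{Y_2}(\cF)\leq\den_{Y_1}(\cF)$.
\end{lemma}

\begin{proof}
The conormal bundle of $Y_1$ in $Y_2$ is $\cQ^\vee\otimes K^l$. Filter the sections on $Y_2$ by their order of vanishing along $Y_1$. The Cauchy formula and \eqref{LR} give
\[
\h^0(Y_2,\cF\otimes\Sigma^\gamma\cQ)\leq\sum_{\nu,\kappa}c^\gamma_{\nu\kappa}\,d_l(\kappa)\,\h^0(Y_1,\cF\otimes\Sigma^\nu\cQ).
\]
This is the assertion, since $|\gamma|=|\nu|+|\kappa|$ in every nonzero term.
\end{proof}

The next proposition is the source of all the sections we use.

\begin{proposition}\label{dense}
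We have $\max(\den_X(\cE),\den_X(\cE'))\geq1/2$.
\end{proposition}

\begin{proof}
Put $\cF_1=\cE(ab)$, $\cF_2=\cE'(ab)$ and $\cF_3=\cF_1\otimes\cF_2$. By Lemma \ref{vanishing}, $\cF_i\otimes\Sigma^\gamma\cQ$ has no higher cohomology when $\gamma$ is a partition, and $\cF_i$ embeds in $\cO(4ab)^{\oplus r^2}$. So, for every dominant $\gamma$,
\begin{equation}\label{crude}
\h^0(\cF_i\otimes\Sigma^\gamma\cQ)\leq r^2d_N(\gamma+4ab).
\end{equation}

We say that a symmetric polynomial $f=\sum f_\alpha s_\alpha$ \emph{represents} $\cF$ if $[\cF]=\sum f_\alpha[\Sigma^\alpha\cQ^\vee]$ in the Grothendieck ring of $X$. The norm $\|f\|=\sum|f_\alpha|v(\alpha)$ is submultiplicative. Suppose that $f$ represents $\cF$ and involves only partitions with $\alpha_1\leq p$. Let $\gamma$ be a partition with $\gamma_a\geq p-b$. By \eqref{LR}, Theorem \ref{bott} and \eqref{cauchy},
\begin{equation}\label{coefficient}
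\begin{split}
\chi(\cF\otimes\Sigma^\gamma\cQ)&=\sum_{\alpha,\kappa}f_\alpha\,c^\gamma_{\alpha\kappa}\,d_N(\kappa)\\
&=\text{the coefficient of $s_\gamma$ in }f\cdot\prod_j(1-x_j)^{-N}.
\end{split}
\end{equation}

By Kapranov's theorem \cite{Ka}, the classes $[\Sigma^\alpha\cQ^\vee]$ with $b\geq\alpha_1\geq\dots\geq\alpha_a\geq0$ form a basis of the Grothendieck group. So for $i=1,2$ the bundle $\cF_i$ is represented by a polynomial $f_i$ with $p=b$. Then \eqref{coefficient} holds for all partitions, that is,
\[
f_i=\prod_j(1-x_j)^N\cdot\sum_{\gamma_a\geq0}\h^0(\cF_i\otimes\Sigma^\gamma\cQ)\,s_\gamma .
\]
Since $\deg f_i\leq ab$, only the terms with $|\gamma|\leq ab$ matter. Using $\|\prod_j(1-x_j)\|=2^a$, the bound \eqref{crude} and $d_N(\kappa)\leq\prod_j\binom{\kappa_j+N}{N}$, we get $\|f_i\|\leq C^b$. The product $f_3=f_1f_2$ represents $\cF_3$ with $p=2b$, and also $\|f_3\|\leq C^b$.

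For $i=1,2,3$ let $g_i(\gamma)$ be the coefficient of $s_\gamma$ in $f_i\prod_j(1-x_j)^{-N}$. We compare the absolutely convergent series
\begin{align*}
f_i(u,\dots,u)&=(1-u)^{aN}\sum_\gamma g_i(\gamma)\,v(\gamma)\,u^{|\gamma|},\\
u^{-a\mu(\cF_i)}\den_X(\cF_i)&=(1-u)^{aN}\sum_\gamma\h^0(\cF_i\otimes\Sigma^\gamma\cQ)\,v(\gamma)\,u^{|\gamma|}.
\end{align*}
By \eqref{coefficient} their terms with $\gamma_a\geq b$ agree. In the first series the remaining terms contribute at most $\|f_i\|\,P_N\{\kappa_a<b\}$ in absolute value, because $c^\gamma_{\alpha\kappa}\neq0$ implies $\kappa_a\leq\gamma_a$. In the second they contribute at most $r^2u^{-4a^2b}P_N\{\kappa_a\leq5ab\}$, by \eqref{crude}. Lemma \ref{meixner} (iv) now gives
\[
\big|\den_X(\cF_i)-u^{a\mu(\cF_i)}f_i(u,\dots,u)\big|\leq C^b\theta^{-b/2}.
\]
Since $\mu(\cF_3)=\mu(\cF_1)+\mu(\cF_2)$ and $|f_i(u,\dots,u)|\leq C^b$, it follows that
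\[
\big|\den_X(\cE\otimes\cE')-\den_X(\cE)\den_X(\cE')\big|\leq C^b\theta^{-b/2}.
\]
The right hand side tends to zero, because $\theta\to\infty$. Finally, $\cO(R)$ is a subsheaf of $\cE\otimes\cE'$ of the same slope, so $\den_X(\cE\otimes\cE')\geq1$.
\end{proof}

\begin{proposition}\label{map}
Assume that $\den_X(\cE)\geq1/2$ and let $Y_0$ be as in Lemma \ref{dominance}. Then there is a nonzero map $\Sigma^\lambda\cQ\to\cE|_{Y_0}$ on $Y_0$ with $\lambda_i=\beta_i+O(\delta)$ for all $i$.
\end{proposition}

\begin{proof}
We omit $\cE$ from the notation $\omega_Y(\cE,\gamma)$. Choose a sub-Grassmannian $Y\supset Y_0$ of size $m=\lceil(2a+2)\delta\rceil$, and put $L=N-m$. Thus $(2a+2)b\leq m\theta=O(b)$ and $b-O(\delta)\leq L\leq b$.

\vspace{2mm}
\emph{Step 1: an upper bound on $Y_0$.}
Put $\epsilon(\nu)=|\nu|+a\sigma$. If $\omega_{Y_0}(\nu)\neq0$, then $\nu_a\geq-R$ by Lemma \ref{vanishing} (i). In this case there is also a nonzero map $\Sigma^{\nu^*}\cQ\to\cE|_{Y_0}$, so $\epsilon(\nu)\geq-C\log^2b$ by Lemma \ref{dominance}. For $p\geq -C\log^2 b$, Lemma \ref{vanishing} (i) and the Cauchy formula give
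\[
\sum_{\epsilon(\nu)=p}\omega_{Y_0}(\nu)\leq r\,u^p\dim S^{p+a\sigma}(K^{am_0})\leq r\,u^p\,(p+a\sigma+1)^{am_0}.
\]
Sum over $p$, using $1/2\leq u\leq e^{-1/(2\theta)}$ and $m_0=O(\log^2b)$. We obtain
\begin{equation}\label{moment}
\sum_\nu\omega_{Y_0}(\nu)\big(1+u^{-\epsilon(\nu)/2}\big)\leq e^\Lambda,\qquad\Lambda=C_1\log^3b,
\end{equation}
with a constant $C_1\geq1$ depending only on $a$.

\vspace{2mm}
\emph{Step 2: many sections on $Y$.}
Call a pair $(\nu,\kappa)$, with $\kappa$ a partition, \emph{good} if
\[
\omega_{Y_0}(\nu)\neq0,\qquad\epsilon(\nu)\leq8\theta\Lambda,\qquad J_{m-m_0}(\kappa)\leq4\Lambda .
\]
If $\epsilon(\nu)>8\theta\Lambda$, then $u^{-\epsilon(\nu)/2}\geq e^{2\Lambda}$. By \eqref{moment} and Lemma \ref{meixner} (iii), the sum of $\omega_{Y_0}(\nu)P_{m-m_0}(\kappa)$ over the pairs that are not good is therefore at most $e^{-\Lambda}+b^Ce^{-\Lambda}\leq1/4$.

By Lemma \ref{restriction} we have $\den_Y(\cE)\geq1/2$. Apply the same lemma to $Y_0\subset Y$. It shows that the weights $\gamma$ with $c^\gamma_{\nu\kappa}\neq0$ for some good pair contribute at least $1/4$ to $\den_Y(\cE)$.

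For a good pair we have $\epsilon(\nu)=O(\delta)$ and $\nu_a\geq-R$, so all $\nu_i$ are $O(b)$. Since $\theta\sqrt{m\Lambda}=O(\delta)$ and $m_0\theta=O(\delta)$, Lemma \ref{meixner} (ii) gives $\kappa_i=m\theta+O(\delta)$. By \eqref{LR}, the weights $\gamma$ just considered satisfy
\begin{equation}\label{gamma}
\gamma_i=\nu_i+m\theta+O(\delta),
\end{equation}
and so there are only $O(b^a)$ of them. We can therefore fix a good pair $(\nu,\kappa)$ and a dominant weight $\gamma$ satisfying \eqref{gamma} and
\begin{equation}\label{many}
\omega_Y(\gamma)\geq b^{-C}.
\end{equation}
Put $\lambda=\nu^*$. There is a nonzero map $\Sigma^\lambda\cQ\to\cE|_{Y_0}$, and it remains to locate $\lambda$.

\vspace{2mm}
\emph{Step 3: many sections of $\cE(t)$ on $X$.}
Let $F\subset\Hl^0(X,\cQ)$ be the $L$-dimensional space of sections vanishing on $Y$. The Koszul complex with terms $\bigwedge^j(\cQ^\vee\otimes F)$ resolves $\cO_Y$. Every summand $\Sigma^{\gamma'}\cQ$ of $\Sigma^\gamma\cQ\otimes\bigwedge^j(\cQ^\vee\otimes F)$ satisfies
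\[
\gamma'_a\geq\gamma_a-L\geq(2a+2)b-R-b-O(\delta)\geq ab .
\]
By Lemma \ref{vanishing} (ii), the restriction map $\Hl^0(X,\cE\otimes\Sigma^\gamma\cQ)\to\Hl^0(Y,\cE\otimes\Sigma^\gamma\cQ)$ is surjective. Choose a subspace $H$ of the source which maps isomorphically onto the target.

Put $t=\lfloor N\theta-\sigma\rfloor$ and $\alpha=\gamma^*+t$. As $\gamma_1=O(b)$, the weight $\alpha$ is a partition. The map $\Sigma^\alpha F\to\Hl^0(X,\Sigma^\alpha\cQ)$ and the identification $\Sigma^\gamma\cQ=(\Sigma^\alpha\cQ)^\vee(t)$ give a multiplication map
\[
H\otimes\Sigma^\alpha F\longrightarrow\Hl^0(X,\cE(t)).
\]
Its image consists of sections vanishing to order at least $|\alpha|$ along $Y$. Taking the term of order $|\alpha|$, we get the inclusion
\[
\Hl^0(Y,\cE(t)\otimes\Sigma^\alpha\cQ^\vee)\otimes\Sigma^\alpha F\subset\Hl^0\big(Y,\cE(t)\otimes S^{|\alpha|}(\cQ^\vee\otimes F)\big)
\]
given by the Cauchy formula. So the multiplication map is injective. Since $r\leq b^D$, Proposition \ref{basic} (iii) yields
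\[
d_N(\beta+t)\geq\h^0(X,\cE(t))\geq d_L(\alpha)\,\h^0(Y,\cE\otimes\Sigma^\gamma\cQ).
\]
Multiply by $(1-u)^{aN}u^{a(t+\sigma)}$ and use $|\alpha|+|\gamma|=at$ and $|\beta|=a\sigma$. With \eqref{many} we find
\[
P_N(\beta+t)\geq\frac{P_L(\alpha)\,\omega_Y(\gamma)}{v(\alpha)v(\gamma)}\geq b^{-C}P_L(\alpha).
\]
By Lemma \ref{meixner} (i),
\begin{equation}\label{rates}
J_L(\alpha)\geq J_N(\beta+t)-C\log b .
\end{equation}

\vspace{2mm}
\emph{Step 4: the position of $\lambda$.}
By \eqref{gamma} and the choice of $t$,
\[
\alpha_i=L\theta+(\lambda_i-\sigma)+O(\delta),\qquad\beta_i+t=N\theta+(\beta_i-\sigma)+O(1).
\]
For bounded $y$, Taylor's formula gives $I(\theta+y)=y^2/(2\theta^2)+O(\theta^{-3})$. All $\lambda_i$ and $\beta_i$ are $O(b)$, both $L$ and $N$ are $b+O(\delta)$, and $b^2/\theta=b\delta$. Hence
\begin{align*}
2b\theta^2J_L(\alpha)&=\sum_i(\lambda_i-\sigma)^2+O(b\delta),\\
2b\theta^2J_N(\beta+t)&=\sum_i(\beta_i-\sigma)^2+O(b\delta).
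\end{align*}
As $\theta^2\log b\leq\delta$, the inequality \eqref{rates} becomes
\begin{equation}\label{casimir}
\sum_i(\beta_i-\sigma)^2-\sum_i(\lambda_i-\sigma)^2\leq Cb\delta .
\end{equation}
Put $q_j=\sum_{i\leq j}(\beta_i-\lambda_i)$ and $z_i=\beta_i+\lambda_i-2\sigma$. By Abel summation, the left hand side of \eqref{casimir} equals
\[
\sum_{j<a}q_j(z_j-z_{j+1})+q_az_a .
\]
Here $q_a=\epsilon(\nu)=O(\delta)$, $z_a=O(b)$ and $b-1\leq z_j-z_{j+1}\leq Cb$. Moreover $q_j\geq-C\log^2b$ by Lemma \ref{dominance}. So \eqref{casimir} forces $q_j=O(\delta)$ for all $j$, and hence $\lambda_i=\beta_i+O(\delta)$ for all $i$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every $k\geq1$ there is a constant $C$ such that, for all $n\geq k+2$, the Grassmannian $\Gr(k,n)$ in its Pl\"ucker embedding satisfies
\[
\Big(1-C\,\frac{\log (n-k)}{(n-k)^{1/3}}\Big)(n-k)^{\binom{k+1}{2}}\ \leq\ \uc(\Gr(k,n))\ \leq\ (n-k)^{\binom{k+1}{2}} .
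\]
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{basic} (iii). For the lower bound we may assume that $b$ is large, after enlarging $C$. Let $\cE$ be an Ulrich bundle of minimal rank $r$, so that $r\leq b^D$. The bundle $\cE'$ is Ulrich of the same rank. By Proposition \ref{dense} we may thus assume that $\den_X(\cE)\geq1/2$.

Let $\cG\subset\cE|_{Y_0}$ be the image of the map given by Proposition \ref{map}, and let $\rho>0$ be its rank. By Lemma \ref{dominance},
\[
\mu(\cG)\leq\sigma+C\log^2b\leq|\lambda|/a+C\delta .
\]
Since $\lambda_j-\lambda_{j+1}=b+O(\delta)$ and $\delta=o(b)$, Proposition \ref{strong} applies. It gives
\[
\eta\,b\,\min\big(\rho,v(\lambda)-\rho\big)\leq C\delta\rho .
\]
For $b$ large the minimum cannot be $\rho$. Therefore $v(\lambda)-\rho\leq C(\delta/b)\,v(\lambda)$. By Weyl's formula,
\[
v(\lambda)=\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{j-i}=b^D\big(1+O(\delta/b)\big).
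\]
We conclude that $r\geq\rho\geq(1-C\delta/b)\,b^D$, where $\delta/b=b^{-1/3}\log b$.
\end{proof}

\begin{example}
For the Grassmannians of lines and of planes, Theorem \ref{main} reads
\begin{align*}
n-O(n^{2/3}\log n)&\leq\uc(\Gr(1,n))\leq n-1,\\
n^3-O(n^{8/3}\log n)&\leq\uc(\Gr(2,n))\leq(n-2)^3 .
\end{align*}
\end{example}

A graded Ulrich module of rank $r$ over the Pl\"ucker ring, generated in degree zero, has $r\deg(X)$ minimal generators, and its sheaf is an Ulrich bundle of rank $r$ \cite[Proposition 2.1]{ESW}. So the theorem has the following algebraic form.

\begin{corollary}
For fixed $k$ and $n\to\infty$, the least number of generators of a nonzero graded Ulrich module over the coordinate ring of $\Gr(k,n)$, generated in degree zero, is asymptotic to $(n-k)^{k(k+1)/2}\deg\Gr(k,n)$.
\end{corollary}

Two questions remain open. We do not know whether $\uc(\Gr(k,n))$ equals $(n-k)^{k(k+1)/2}$ for $n\gg k$. Also, our constants depend on $k$, so Theorem \ref{main} says nothing when $k$ is comparable to $n$.

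\end{document}
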